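\documentclass[draftcls,11pt]{IEEEtran}
\onecolumn
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\Cmis}{C_{\mathrm{ISI}}^{\mathrm{Mis}}}
\allowdisplaybreaks

\begin{document}

\title{A Short Proof of the Achievable Rates for Gaussian Intersymbol Interference Channels With Mismatch}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper revisits coding over a Gaussian intersymbol interference (ISI) channel whose receiver decodes with a wrong impulse response. Huleihel, Salamatian, Merhav and M\'edard obtained a single-letter lower bound on the mismatch capacity of this channel by saddle-point integration and Szeg\H{o}'s theorem. We give a short, self-contained proof that uses neither. We normalize the decoding metric by a quantity that is already in spectral form, and show by completing a square and applying Jensen's inequality that this normalization is valid at every block length. Chebyshev's inequality then finishes the proof. The argument covers every continuous input spectrum, and with one more expurgation it also yields the fixed composition bound of the same authors. Finally, we use the same lemma to show that the first bound is tight for the autoregressive ensemble.
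\end{abstract}

\section{Introduction}

A receiver is mismatched when its decoding rule is fixed in advance and need not be the maximum-likelihood rule of the channel. The supremum of the rates at which it can decode reliably is called the mismatch capacity; see \cite{MKLS,Ganti} and the survey \cite{Survey}. The standard lower bounds come from random coding. Codewords with independent and identically distributed (i.i.d.) symbols give the generalized mutual information (GMI) \cite{KaplanSh}, and constraints on the composition or cost of the codewords can improve on it \cite{MKLS,Ganti}. For channels with memory, a general bound in multi-letter form is given in \cite{Ganti}.

More is known for the Gaussian intersymbol interference (ISI) channel. Abou-Faycal \cite{AbouFaycal} found the rate of i.i.d.\ Gaussian codebooks. Rusek and Prlja \cite{RusekPrlja} evaluated and optimized the multi-letter GMI of channel-shortening receivers, and Modenini, Rusek and Colavolpe \cite{Modenini} added a transmit filter. Huleihel, Salamatian, Merhav and M\'edard \cite{HSMM} considered a decoder with arbitrary wrong ISI coefficients. Their main result, \cite[Th.~1]{HSMM}, is a single-letter lower bound on the mismatch capacity obtained from autoregressive codebooks. They derived a second bound, \cite[Th.~2]{HSMM}, from fixed composition codebooks.

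The proof in \cite{HSMM} writes the pairwise error probability as a contour integral and evaluates it by the saddle-point method. It has to locate the saddle point on the real axis, make the estimate uniform over a truncated set of inputs and outputs, and exchange a limit with a minimization. It also applies Szeg\H{o}'s theorem twice, to a Toeplitz determinant and to a matrix product that contains a Toeplitz inverse. The saddle point can be avoided by the Chernoff bound that underlies the GMI, as is done in \cite{Liu} for channels whose memory is confined to independent blocks. For an ISI channel, however, the Chernoff bound contains the same determinant and the same inverse. Their limits must still be found, through Toeplitz asymptotics or a circulant approximation.

In this work, we remove that step as well. Random coding needs a score that orders the codewords as the decoder does, and whose exponential has mean \emph{at most} one for a wrong codeword. The determinant and the inverse appear only if this mean is required to \emph{equal} one. We instead define the score directly by frequency-domain integrals, and prove the inequality at each block length. The mean score of the transmitted codeword can then be read off, and it is the desired rate. Apart from the Gaussian integral and Parseval's identity, the proof uses only polynomial approximation, the mean value property, and the inequalities of Jensen, Markov and Chebyshev.

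The ingredients are classical. The threshold bound is Shannon's \cite{Shannon}, in the form used for the GMI \cite{Survey}. A transmit filter is absorbed into the channel as in \cite{Modenini}. The completed square can be viewed as a Gaussian backward channel, a device of \cite{MerhavUni,HuleihelMerhav}. The determinant inequality in Lemma~\ref{lem:1} is the easy half of Szeg\H{o}'s theorem \cite{Szego}, and we prove it by the convexity argument of Berezin and Lieb \cite{Berezin,Lieb}. The auxiliary cost used for the second bound follows \cite{Ganti}. Our contribution is the observation that one-sided, finite-length bounds suffice, and the short proof that results. The error exponents and universal decoders of \cite{HSMM} are not treated here.

The rest of the paper is arranged as follows. Sections~\ref{sec:notation} and~\ref{sec:setting} fix the notation and the model, and Section~\ref{sec:main} states the results. Section~\ref{sec:proof}, together with the short Appendix~\ref{app:1}, contains the whole proof of the main theorem. Section~\ref{sec:conc} concludes. The two supplementary theorems are proved in Appendices~\ref{app:2} and~\ref{app:3}.

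\section{Notation Conventions}\label{sec:notation}

Vectors and matrices are set in bold face, and random vectors in capitals. We write $[1:n]=\{1,\ldots,n\}$ and $j=\sqrt{-1}$, and logarithms are natural. Convolution is denoted by $*$, the Euclidean norm by $\|\cdot\|$, and the complex conjugate of $B$ by $\overline{B}$. A vector $\bs z\in\bR^m$ is identified with a sequence that vanishes outside $[1:m]$. We put
\begin{align*}
\hat z(\nu)\triangleq\sum_t z_te^{-jt\nu},\qquad \av{f}\triangleq\frac1{2\pi}\int_0^{2\pi}f(\nu)\,\mathrm{d}\nu,
\end{align*}
so that Parseval's identity reads $\|\bs z\|^2=\av{|\hat z|^2}$. A \emph{spectrum} is a continuous, even, nonnegative, $2\pi$-periodic function. For a spectrum $F$, we let $\bT_m(F)$ be the real symmetric matrix of the quadratic form $\bs z\mapsto\av{F|\hat z|^2}$ on $\bR^m$. Constants, including those in $O(\cdot)$, never depend on the block length.

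\section{Problem Setting}\label{sec:setting}

The channel is
\begin{align}
y_t=\sum_{i=0}^Kh_ix_{t-i}+w_t,\qquad t\in[1:n],\label{channel}
\end{align}
where the taps $h_i$ are real and $x_t=0$ for $t\le0$. The noise is i.i.d.\ $\mathcal N(0,\sigma^2)$ with $\sigma^2>0$, and is independent of the input. A code consists of $M$ vectors $\bs x\in\bR^n$, each satisfying $\|\bs x\|^2\le nP_X$, where $P_X>0$. The receiver takes the taps to be $\bs\alpha=(\alpha_0,\ldots,\alpha_K)\in\bR^{K+1}$, and therefore selects the codeword that minimizes
\begin{align}
\sum_{t=1}^n\Big(y_t-\sum_{i=0}^K\alpha_ix_{t-i}\Big)^2.\label{metric}
\end{align}
Ties count as errors. A rate $R$ is achievable if there are codes with $\liminf_n\frac1n\log M\ge R$ whose maximal error probability tends to zero. The supremum of such rates is the mismatch capacity $\Cmis$.

These requirements are at least as strict as those of \cite{HSMM}, where the power is constrained only on average. The codes behind Theorems~\ref{th:1} and~\ref{th:2} end in $K$ zeros, so both theorems also hold under the circular convention allowed there.

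\section{Main Results}\label{sec:main}

Subsection~\ref{sub:rates} presents the two achievable rates of \cite{HSMM}, each as a special case of a bound for general spectra. Subsection~\ref{sub:tight} concerns the autoregressive ensemble itself.

\subsection{Mismatched Achievable Rates}\label{sub:rates}

Let $H=\hat h$ and $A=\hat\alpha$ be the true and the assumed frequency responses. For a spectrum $S$ and $\omega\ge0$, define
\begin{align}
S_Y\triangleq|H|^2S+\sigma^2,\qquad S_E\triangleq|H-A|^2S+\sigma^2,\qquad F\triangleq1+\omega|A|^2S,\label{spectra}
\end{align}
and
\begin{align}
J(S,\omega)\triangleq\frac12\av{\log F+\frac{\omega S_Y}{F}-\omega S_E}.\label{J}
\end{align}
When the input has spectrum $S$, the output has spectrum $S_Y$, and the residual in \eqref{metric} has spectrum $S_E$.

We next recall the rate of \cite{HSMM}. For $p\ge0$, let $\mathcal P$ consist of those $\bs\varphi\in\bR^p$ for which $z^p-\sum_{i=1}^p\varphi_iz^{p-i}$ has all its roots in the open unit disk. Given $\bs\varphi\in\mathcal P$, put $\Phi=\hat\varphi$ and
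\begin{align*}
S_X\triangleq\frac{\eta^2}{|1-\Phi|^2},\qquad f_\omega\triangleq\frac\omega2|A|^2+\frac{|1-\Phi|^2}{2\eta^2},
\end{align*}
where $\eta>0$ is determined by $\av{S_X}=P_X$. Let $\gamma_k\triangleq\av{S_X\cos k\nu}$ be the autocovariances, that is, the solution of the Yule--Walker equations. Let $\Pi_l\triangleq\sum_{k=0}^{K-l}\alpha_k\alpha_{k+l}$. With $S_Y$ computed from $S=S_X$, define
\begin{align}
\bar I_1(\bs\alpha,\bs\varphi)\triangleq\frac12\log(2\eta^2)-\inf_{\omega>0}\Bigg\{&-\frac12\av{\log f_\omega}+\frac{\omega^2}4\av{\frac{S_Y|A|^2}{f_\omega}}\nonumber\\
&-\omega\Bigg[\sum_{l,i=0}^K\alpha_lh_i\gamma_{l-i}-\frac12\|\bs\alpha\|^2\gamma_0-\sum_{l=1}^K\Pi_l\gamma_l\Bigg]\Bigg\}.\label{I1}
\end{align}
The following result, which contains \cite[Th.~1]{HSMM}, is proved in Section~\ref{sec:proof}.

\begin{theorem}\label{th:1}
For the channel \eqref{channel} and the decoder \eqref{metric}, we have $\Cmis\ge J(S,\omega)$ for every $\omega>0$ and every spectrum $S$ with $\av S\le P_X$. In particular, for every $p$,
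\begin{align}
\Cmis\ge\sup_{\bs\varphi\in\mathcal P}\bar I_1(\bs\alpha,\bs\varphi).\label{mainbound}
\end{align}
\end{theorem}

The bounds of \cite{HSMM} are printed with a strict inequality. What is proved there is that every smaller rate is achievable, which is \eqref{mainbound}, and strictness can fail. Indeed, take $K=0$, $\alpha_0=h_0$, $\bs\varphi=\bs0$ and $\omega=1/\sigma^2$. Then $J(S_X,\omega)=\frac12\log(1+h_0^2P_X/\sigma^2)$ is the Shannon capacity, and \eqref{mainbound} holds with equality.

We turn to the fixed composition rate. In \cite{HSMM} it is indexed by the vectors $\bs\gamma=(\gamma_0,\ldots,\gamma_p)$ that have $\gamma_0=P_X$ and a positive definite Toeplitz matrix. The Yule--Walker equations attach to each such vector the $\bs\varphi\in\mathcal P$ with these autocovariances, and $\eta$, $S_Y$ and the remaining $\gamma_k$ are those of this $\bs\varphi$. Let $\mathcal W$ be the set of $\bs\omega=(\omega_0,\ldots,\omega_{p+1})$ with positive entries and $\omega_0\ge\sum_{k=1}^p\omega_k+\omega_{p+1}\sum_{k=p+1}^K|\Pi_k|$. With empty sums read as zero, define
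\begin{align*}
g_{\bs\omega}(\nu)\triangleq\sum_{k=0}^p\omega_k\cos k\nu+\omega_{p+1}\sum_{k=p+1}^K\Pi_k\cos k\nu
\end{align*}
and
\begin{align}
\bar I_2(\bs\alpha,\bs\gamma)\triangleq\frac12\log(2e\eta^2)-\inf_{\bs\omega\in\mathcal W}\Bigg\{&-\frac12\av{\log g_{\bs\omega}}+\frac{\omega_{p+1}^2}4\av{\frac{S_Y|A|^2}{g_{\bs\omega}}}+\sum_{k=0}^p\omega_k\gamma_k\nonumber\\
&-\omega_{p+1}\Bigg[\sum_{l,i=0}^K\alpha_lh_i\gamma_{l-i}-\sum_{l=p+1}^K\Pi_l\gamma_l\Bigg]\Bigg\}.\label{I2}
\end{align}
This rate is obtained by treating $F$ as a free parameter. The next result contains \cite[Th.~2]{HSMM} and is proved in Appendix~\ref{app:2}.

\begin{theorem}\label{th:2}
For $S$ and $\omega$ as in Theorem~\ref{th:1}, and for every strictly positive spectrum $F$,
\begin{align}
\Cmis\ge J_2(S,\omega,F)\triangleq\frac12\av{1+\log F-F-\frac{\omega^2|A|^2SS_Y}{F}+2\omega\,\mathrm{Re}(A\overline H)S}.\label{J2}
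\end{align}
In particular, $\Cmis\ge\sup_{\bs\gamma}\bar I_2(\bs\alpha,\bs\gamma)$ for every $p$.
\end{theorem}

The choice of $F$ in \eqref{spectra} gives back $J(S,\omega)$. The integrand in \eqref{J2} is concave in $F$, with its maximum at $F=\frac12\big(1+\sqrt{1+4\omega^2|A|^2SS_Y}\big)$. For a given input spectrum, a search over the single parameter $\omega$ therefore yields a rate that is at least as large as both $\bar I_1$ and $\bar I_2$.

\subsection{Ensemble Tightness}\label{sub:tight}

In the autoregressive ensemble, $M=\lceil e^{nR}\rceil$ codewords are drawn independently according to
\begin{align}
X_t=\sum_{i=1}^p\varphi_iX_{t-i}+\eta Z_t,\qquad t\in[1:n],\label{AR}
\end{align}
with $X_t=0$ for $t\le0$ and i.i.d.\ standard Gaussian $Z_t$. Let $\bar P_e(n,R)$ be the error probability averaged over this ensemble. It is noted in \cite{HSMM}, outside the statement of the main theorem, that $\bar I_1$ is the exact threshold of the ensemble. For completeness, we prove this in Appendix~\ref{app:3}. Theorems~\ref{th:1} and~\ref{th:2} do not depend on it.

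\begin{theorem}\label{th:3}
Let $\bs\alpha\ne\bs0$, $\bs\varphi\in\mathcal P$ and $R>0$. Then $\bar P_e(n,R)\to0$ if $R<\bar I_1(\bs\alpha,\bs\varphi)$, and $\bar P_e(n,R)\to1$ if $R>\bar I_1(\bs\alpha,\bs\varphi)$.
\end{theorem}

\section{Proof of Theorem~\ref{th:1}}\label{sec:proof}

We may assume that $\av S<P_X$ and that $S=|Q|^2$, where $Q=\hat q$ for a real filter $\bs q=(q_0,\ldots,q_L)$. Indeed, $J(S,\omega)$ is continuous in $S$ in the uniform norm, $(1-\varepsilon)\sqrt S$ is a uniform limit of cosine polynomials by the Weierstrass theorem, and a delay makes each of these causal. There is nothing to prove if $J(S,\omega)\le0$, so fix $0<R<r<J(S,\omega)$.

Let $m=n-K-L$ and $M=\lceil e^{nR}\rceil$. Draw independent standard Gaussian vectors $\bs Z_1,\ldots,\bs Z_M\in\bR^m$, and take the codewords $\bs X_k=\bs q*\bs Z_k$. The sequences $\bs h*\bs X_k$ and $\bs\alpha*\bs X_k$ are supported in $[1:n]$. Hence, if the first message is sent and $\bs W\in\bR^n$ is the noise, then
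\begin{align}
\hat Y=HQ\hat Z_1+\hat W.\label{Yhat}
\end{align}
Put $B=AQ$, so that $F=1+\omega|B|^2$. By Parseval's identity, the distance \eqref{metric} of the codeword $\bs q*\bs z$ is $\av{|\hat y-B\hat z|^2}$. The decoder therefore maximizes the score
\begin{align}
\Lambda(\bs z,\bs y)&\triangleq\frac m2\av{\log F}+\frac\omega2\av{\frac{|\hat y|^2}{F}-|\hat y-B\hat z|^2}\label{score1}\\
&=\frac m2\av{\log F}+\frac12\|\bs z\|^2-\frac12\av{F\,\Big|\hat z-\frac{\omega\overline B\hat y}{F}\Big|^2}.\label{score2}
\end{align}
The second line follows by completing the square at each frequency:
\begin{align*}
|\hat z|^2+\omega|\hat y-B\hat z|^2=F\,\Big|\hat z-\frac{\omega\overline B\hat y}{F}\Big|^2+\frac{\omega|\hat y|^2}{F}.
\end{align*}

The wrong codewords are handled by the next lemma, whose proof is in Appendix~\ref{app:1}.

\begin{lemma}\label{lem:1}
For every strictly positive spectrum $F$, every continuous $v:[0,2\pi]\to\mathbb C$ and every $m\ge1$,
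\begin{align}
\frac1{(2\pi)^{m/2}}\int_{\bR^m}e^{-\frac12\av{F|\hat z-v|^2}}\,\mathrm d\bs z\;\le\;\big(\det\bT_m(F)\big)^{-1/2}\;\le\;e^{-\frac m2\av{\log F}}.\label{lemma}
\end{align}
\end{lemma}

The term $\frac12\|\bs z\|^2$ in \eqref{score2} cancels the exponent of the Gaussian density, so the lemma gives
\begin{align}
\bE\,e^{\Lambda(\bs Z_2,\bs y)}\le1\qquad\text{for every }\bs y\in\bR^n.\label{subprob}
\end{align}
An error requires that the true codeword scores below $nr$, or that some other codeword scores at least $nr$. The other codewords are independent of $\bs Y$. By \eqref{subprob}, Markov's inequality and the union bound,
\begin{align}
\Pr\{\text{error}\}\le\Pr\{\Lambda(\bs Z_1,\bs Y)<nr\}+Me^{-nr}.\label{threshold}
\end{align}

Consider now the true codeword. At every frequency, $\hat Z_1$ and $\hat W$ are independent and centered, with $\bE|\hat Z_1|^2=m$ and $\bE|\hat W|^2=n\sigma^2$. Substituting \eqref{Yhat} in \eqref{score1} gives
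\begin{align}
\bE\Lambda(\bs Z_1,\bs Y)&=\frac m2\av{\log F}+\frac\omega2\av{\frac{m|H|^2S+n\sigma^2}{F}-m|H-A|^2S-n\sigma^2}\nonumber\\
&=nJ(S,\omega)+O(1).\label{mean}
\end{align}
Up to an additive constant, $\Lambda(\bs Z_1,\bs Y)$ is a quadratic form in the standard Gaussian vector $\bs\xi=(\bs Z_1,\bs W/\sigma)\in\bR^{m+n}$. Since $HQ$, $B$ and $1/F$ are bounded, Parseval's identity bounds this form in absolute value by $c\|\bs\xi\|^2$, for a constant $c$. Its eigenvalues $\mu_k$ thus lie in $[-c,c]$, and
\begin{align}
\mathrm{Var}\,\Lambda(\bs Z_1,\bs Y)=2\sum_k\mu_k^2\le4c^2n.\label{variance}
\end{align}
By Chebyshev's inequality, the right-hand side of \eqref{threshold} tends to zero. In the same way, $\|\bs X_1\|^2$ has mean $m\av S$ and variance $O(n)$, so $\Pr\{\|\bs X_1\|^2>nP_X\}\to0$.

Given the codebook, let $\beta_k$ be the error probability of message $k$, increased by one if $\|\bs X_k\|^2>nP_X$. By symmetry, $\delta_n\triangleq\bE\beta_k$ does not depend on $k$, and we have shown that $\delta_n\to0$. Choose a codebook with $\frac1M\sum_k\beta_k\le\delta_n$, and keep the codewords with $\beta_k\le2\delta_n$. At least $M/2$ remain. For large $n$ they all satisfy the power constraint, and deleting competitors cannot increase their error probabilities. Thus $R$ is achievable, and $\Cmis\ge J(S,\omega)$.

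It remains to recognize \eqref{I1}. For $S=S_X$ we have $F=2S_Xf_\omega$. The polynomial $1-\sum_i\varphi_i\zeta^i$ has no zeros in $|\zeta|\le1$, so the mean value property of harmonic functions gives $\av{\log|1-\Phi|}=0$. Consequently,
\begin{align*}
\frac12\log(2\eta^2)+\frac12\av{\log f_\omega}=\frac12\av{\log F},\qquad
\frac{\omega^2}4\av{\frac{S_Y|A|^2}{f_\omega}}=\frac\omega2\av{S_Y-\frac{S_Y}F}.
\end{align*}
By the definition of $\gamma_k$, the square bracket in \eqref{I1} equals $\av{\big(\mathrm{Re}(A\overline H)-\frac12|A|^2\big)S_X}=\frac12\av{S_Y-S_E}$. These three identities give
\begin{align}
\bar I_1(\bs\alpha,\bs\varphi)=\sup_{\omega>0}J(S_X,\omega),\label{identify}
\end{align}
and \eqref{mainbound} follows.\hfill$\blacksquare$

\section{Conclusions}\label{sec:conc}

We have given an elementary proof of the lower bounds of \cite{HSMM} on the mismatch capacity of the Gaussian ISI channel. The two matrix quantities in the exact analysis, a Toeplitz determinant and a quadratic form in a Toeplitz inverse, are bounded by their spectral counterparts at every block length. Both bounds point in the direction that achievability requires, so neither limit has to be computed. The proof does not use the autoregressive structure of the input, and it applies to every continuous spectrum.

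\appendices
\numberwithin{equation}{section}

\section{Proof of Lemma~\ref{lem:1}}\label{app:1}

The matrix $\bT=\bT_m(F)$ is positive definite. The function $\bs z\mapsto\av{F|\hat z-v|^2}$ is a nonnegative quadratic polynomial with leading part $\bs z^T\bT\bs z$. It therefore equals $(\bs z-\bs z_0)^T\bT(\bs z-\bs z_0)+c_0$ for some $\bs z_0\in\bR^m$ and $c_0\ge0$. The left-hand side of \eqref{lemma} is then $e^{-c_0/2}(\det\bT)^{-1/2}$, which proves the first inequality.

Let $\bs u_1,\ldots,\bs u_m$ be orthonormal eigenvectors of $\bT$. The eigenvalues are $\av{F|\hat u_k|^2}$, and $\av{|\hat u_k|^2}=1$. Moreover, $\sum_k|\hat u_k(\nu)|^2=m$, because the numbers $\hat u_k(\nu)$ are the coordinates of $(e^{-jt\nu})_{t=1}^m$ in this basis. By Jensen's inequality,
\begin{align*}
\log\det\bT=\sum_{k=1}^m\log\av{F|\hat u_k|^2}\ge\sum_{k=1}^m\av{|\hat u_k|^2\log F}=m\av{\log F},
\end{align*}
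which is the second inequality.\hfill$\blacksquare$

\section{Proof of Theorem~\ref{th:2}}\label{app:2}

For fixed $\omega$ and $F$, the rate $J_2$ is continuous in $S$. We may therefore make the same reduction and draw the same codebook as in Section~\ref{sec:proof}, now with $0<R<r<r+2\varepsilon<J_2(S,\omega,F)$. Define $\Lambda$ by \eqref{score2} with the given $F$. Lemma~\ref{lem:1} again yields \eqref{subprob}. Expanding the square gives
\begin{align}
2\Lambda(\bs z,\bs y)=m\av{\log F}+\av{(1-F)|\hat z|^2+2\omega\,\mathrm{Re}\big(B\hat z\overline{\hat y}\big)-\frac{\omega^2|B|^2|\hat y|^2}F}.\label{expanded}
\end{align}
As in \eqref{mean} and \eqref{variance}, $\Lambda(\bs Z_1,\bs Y)$ has mean $nJ_2+O(1)$ and variance $O(n)$. By \eqref{expanded}, the decoder maximizes $\Lambda(\bs z,\bs y)+a(\bs z)$, where
\begin{align*}
a(\bs z)\triangleq\tfrac12\av{(F-1-\omega|B|^2)|\hat z|^2}.
\end{align*}
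The quadratic form $a(\bs Z_k)$ also has variance $O(n)$.

Call message $k$ admissible if $\|\bs X_k\|^2\le nP_X$ and $|a(\bs Z_k)-\bE a(\bs Z_1)|\le n\varepsilon$. Given the codebook, let $\beta_k$ be the probability, when $k$ is sent, of the event
\begin{align}
\Lambda(\bs Z_l,\bs Y)\ge\Lambda(\bs Z_k,\bs Y)-2n\varepsilon\quad\text{for some }l\ne k,\label{margin}
\end{align}
increased by one if $k$ is not admissible. As in \eqref{threshold},
\begin{align*}
\bE\beta_k\le o(1)+\Pr\{\Lambda(\bs Z_1,\bs Y)<n(r+2\varepsilon)\}+Me^{-nr}\to0.
\end{align*}
Expurgate as before. For large $n$ the remaining messages are admissible, so their values of $a$ differ by at most $2n\varepsilon$, and a decoding error implies \eqref{margin}. This proves \eqref{J2}.

Now let $\bs\omega\in\mathcal W$, so that $g_{\bs\omega}\ge0$. Increasing $\omega_0$ by $\delta>0$ increases the expression in braces in \eqref{I2} by at most $\delta P_X$. Hence the infimum may be restricted to strictly positive $g_{\bs\omega}$. Take $S=S_X$, $\omega=\omega_{p+1}$ and $F=2S_Xg_{\bs\omega}$. Since $\av{\log S_X}=\log\eta^2$,
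\begin{align*}
\tfrac12\av{1+\log F}&=\tfrac12\log(2e\eta^2)+\tfrac12\av{\log g_{\bs\omega}},&
\tfrac12\av F&=\sum_{k=0}^p\omega_k\gamma_k+\omega\sum_{l=p+1}^K\Pi_l\gamma_l,\\
\frac{|A|^2SS_Y}{2F}&=\frac{S_Y|A|^2}{4g_{\bs\omega}},&
\av{\mathrm{Re}(A\overline H)S}&=\sum_{l,i=0}^K\alpha_lh_i\gamma_{l-i}.
\end{align*}
Thus $\bar I_2(\bs\alpha,\bs\gamma)$ is the supremum of $J_2$ over these choices.\hfill$\blacksquare$

\section{Proof of Theorem~\ref{th:3}}\label{app:3}

Take $m=n$, $S=S_X$, $Q=\eta/(1-\Phi)$, $B=AQ$ and $F=1+\omega|B|^2$. The filters $\bs q$, $\bs b=\bs\alpha*\bs q$ and $\bs h*\bs q$ are causal, with exponentially decaying taps. A codeword \eqref{AR} is $\bs q*\bs Z_k$ cut off at time $n$. For any such filter $\bs c$, let
\begin{align*}
\tau_{\bs c}(\bs z)\triangleq\sum_{t>n}(\bs c*\bs z)_t^2.
\end{align*}
This is a nonnegative quadratic form on $\bR^n$, with trace at most $\sum_kkc_k^2<\infty$. Its mean is therefore $O(1)$ at any random vector whose second moment matrix has bounded operator norm. By causality, the decoder minimizes
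\begin{align*}
d(\bs z,\bs y)\triangleq\|\bs y-\mathbf B\bs z\|^2=\av{|\hat y-B\hat z|^2}-\tau_{\bs b}(\bs z),
\end{align*}
where the matrix $\mathbf B=(b_{s-t})_{s,t=1}^n$ has operator norm at most $\max_\nu|B(\nu)|$.

\emph{Rates below $\bar I_1$.} By \eqref{identify}, we can choose $\omega>0$ and $r$ with $R<r<J(S_X,\omega)$. The score \eqref{score1} still satisfies \eqref{score2} and \eqref{subprob}, and the decoder maximizes $\Lambda'\triangleq\Lambda+\frac\omega2\tau_{\bs b}$. Given $\bs Y=\bs y$, let $\bs Z'$ have density proportional to $e^{\Lambda'(\bs z,\bs y)-\|\bs z\|^2/2}$. This law is Gaussian, with covariance $\bs\Sigma=(\mathbf I+\omega\mathbf B^T\mathbf B)^{-1}$ and mean $\omega\bs\Sigma\mathbf B^T\bs y$. The matrices $\bs\Sigma$, $\mathbf B$ and $\bE\bs Y\bs Y^T$ have bounded norms. Hence the nonnegative function $\theta(\bs y)\triangleq\frac\omega2\bE[\tau_{\bs b}(\bs Z')\mid\bs Y=\bs y]$ satisfies $\bE\theta(\bs Y)=O(1)$. By \eqref{subprob} and Jensen's inequality,
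\begin{align*}
1\ge\bE e^{\Lambda(\bs Z_2,\bs y)}=\bE e^{\Lambda'(\bs Z_2,\bs y)}\cdot\bE\big[e^{-\omega\tau_{\bs b}(\bs Z')/2}\,\big|\,\bs Y=\bs y\big]\ge\bE e^{\Lambda'(\bs Z_2,\bs y)-\theta(\bs y)}.
\end{align*}
We may thus apply \eqref{threshold} to the score $\Lambda'-\theta$, which is at least $\Lambda-\theta$, and obtain
\begin{align}
\bar P_e(n,R)\le\Pr\{\Lambda(\bs Z_1,\bs Y)-\theta(\bs Y)<nr\}+Me^{-nr}.\label{ARdirect}
\end{align}
The output $\bs Y$ differs from $\bs h*\bs q*\bs Z_1+\bs W$ by a sequence of energy $\tau_{\bs h*\bs q}(\bs Z_1)$, whose mean is $O(1)$. By the Cauchy--Schwarz inequality, replacing the former by the latter changes $\Lambda$ by $O(\sqrt n)$ in expected absolute value. After this replacement, \eqref{Yhat}, \eqref{mean} and \eqref{variance} hold. So $\frac1n\Lambda(\bs Z_1,\bs Y)\to J(S_X,\omega)$ in probability, and \eqref{ARdirect} tends to zero.

\emph{Rates above $\bar I_1$.} We use the usual change of measure for large deviations lower bounds. Write $J(\omega)=J(S_X,\omega)$. The derivative
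\begin{align*}
J'(\omega)=\frac12\av{\frac{|B|^2}F+\frac{S_Y}{F^2}-S_E}
\end{align*}
decreases strictly to $-\frac12\av{S_E}<0$, since $B$ has finitely many zeros. Thus $J$ attains its maximum $\bar I_1$ at some $\omega_*\ge0$, where $\omega_*J'(\omega_*)=0$. Choose $\omega$ slightly larger than $\omega_*$, and then $r$, such that $J'(\omega)<0$ and
\begin{align}
J(\omega)-\omega J'(\omega)=\frac12\av{\frac{\omega^2|B|^2S_Y}{F^2}+\frac1F-1+\log F}<r<R.\label{rho}
\end{align}

Extend $\bs Z_1$ and $\bs W$ to independent two-sided i.i.d.\ sequences $\tilde Z$ and $\tilde W$, independent of the other codewords, and let $\mathcal F$ be the $\sigma$-field they generate. Let $V$ be the result of passing $\tilde Y=\bs h*\bs q*\tilde Z+\tilde W$ through the real filter with response $\omega\overline B/F$. Let $U$ be an independent centered stationary Gaussian process with spectrum $1/F$. Write $\bs V$ and $\bs U$ for the restrictions to $[1:n]$, and put $\bs Z^\circ=\bs V+\bs U$. The stationary Gaussian processes $\tilde Y-\bs b*\tilde Z$, $\tilde Y-\bs b*(V+U)$ and $V+U$ have the bounded spectra
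\begin{align*}
S_E,\qquad\frac{S_Y}{F^2}+\frac{|B|^2}F,\qquad\frac{\omega^2|B|^2S_Y}{F^2}+\frac1F,
\end{align*}
respectively. As in \eqref{variance}, their energies on $[1:n]$ have variance $O(n)$. Starting the filter $\bs b$ or $\bs h*\bs q$ from rest at time one changes its output at time $t\ge1$ by an amount whose mean square is exponentially small in $t$. Therefore, in probability,
\begin{align}
\frac{d(\bs Z^\circ,\bs Y)-d(\bs Z_1,\bs Y)}n\to2J'(\omega)<0,\qquad\frac{\|\bs Z^\circ\|^2}n\to\av{\frac{\omega^2|B|^2S_Y}{F^2}+\frac1F}.\label{limits}
\end{align}

Given $\mathcal F$, the law of $\bs Z^\circ$ is $\mathcal N(\bs V,\bT_n(1/F))$. Let $e^{\ell(\bs z)}$ be its density with respect to $\mathcal N(\bs0,\mathbf I)$. The second inequality in Lemma~\ref{lem:1}, applied to $1/F$, gives
\begin{align*}
2\ell(\bs Z^\circ)\le\|\bs Z^\circ\|^2-\bs U^T\bT_n(1/F)^{-1}\bs U+n\av{\log F}.
\end{align*}
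The quadratic form in $\bs U$ is chi-squared with $n$ degrees of freedom. Consider the set
\begin{align*}
\mathcal E\triangleq\{\bs z:\ d(\bs z,\bs Y)<d(\bs Z_1,\bs Y),\ \ell(\bs z)\le nr\},
\end{align*}
which is determined by $\mathcal F$. By \eqref{rho} and \eqref{limits}, $\pi_n\triangleq\Pr\{\bs Z^\circ\in\mathcal E\mid\mathcal F\}\to1$ in probability. Given $\mathcal F$, the vectors $\bs Z_2,\ldots,\bs Z_M$ fall in $\mathcal E$ independently, each with probability at least $e^{-nr}\pi_n$, and any one that does causes an error. Hence
\begin{align*}
1-\bar P_e(n,R)\le\bE\exp\{-(M-1)e^{-nr}\pi_n\}\to0,
\end{align*}
as claimed.\hfill$\blacksquare$

\begin{thebibliography}{99}

\bibitem{MKLS}
N.~Merhav, G.~Kaplan, A.~Lapidoth, and S.~Shamai (Shitz), ``On information rates for mismatched decoders,'' \emph{IEEE Trans. Inf. Theory}, vol.~40, pp.~1953--1967, 1994.

\bibitem{Ganti}
A.~Ganti, A.~Lapidoth, and E.~Telatar, ``Mismatched decoding revisited: General alphabets, channels with memory, and the wide-band limit,'' \emph{IEEE Trans. Inf. Theory}, vol.~46, pp.~2315--2328, 2000.

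\bibitem{Survey}
J.~Scarlett, A.~Guill\'en i F\`abregas, A.~Somekh-Baruch, and A.~Martinez, ``Information-theoretic foundations of mismatched decoding,'' \emph{Found. Trends Commun. Inf. Theory}, vol.~17, 2020, arXiv:2003.11694.

\bibitem{KaplanSh}
G.~Kaplan and S.~Shamai (Shitz), ``Information rates and error exponents of compound channels with application to antipodal signaling in a fading environment,'' \emph{AE\"U}, vol.~47, pp.~228--239, 1993.

\bibitem{AbouFaycal}
I.~C. Abou-Faycal, ``An information theoretic study of reduced-complexity receivers for intersymbol interference channels,'' Ph.D. dissertation, MIT, 2001.

\bibitem{RusekPrlja}
F.~Rusek and A.~Prlja, ``Optimal channel shortening for MIMO and ISI channels,'' \emph{IEEE Trans. Wireless Commun.}, vol.~11, pp.~810--818, 2012.

\bibitem{Modenini}
A.~Modenini, F.~Rusek, and G.~Colavolpe, ``Optimal transmit filters for ISI channels under channel shortening detection,'' \emph{IEEE Trans. Commun.}, vol.~61, 2013, arXiv:1310.6265.

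\bibitem{HSMM}
W.~Huleihel, S.~Salamatian, N.~Merhav, and M.~M\'edard, ``Gaussian intersymbol interference channels with mismatch,'' arXiv:1706.05883, 2017; also \emph{IEEE Trans. Inf. Theory}, vol.~65, 2019. Statements are cited from the arXiv version.

\bibitem{Liu}
Y.~Liu, X.~Li, S.~Pang, H.~Wu, and W.~Zhang, ``Vectorized generalized nearest neighbor decoding for in-block memory channel,'' arXiv:2605.15950, 2026.

\bibitem{Shannon}
C.~E. Shannon, ``Certain results in coding theory for noisy channels,'' \emph{Inf. Control}, vol.~1, pp.~6--25, 1957.

\bibitem{MerhavUni}
N.~Merhav, ``Universal decoding for memoryless Gaussian channels with a deterministic interference,'' \emph{IEEE Trans. Inf. Theory}, vol.~39, pp.~1261--1269, 1993.

\bibitem{HuleihelMerhav}
W.~Huleihel and N.~Merhav, ``Universal decoding for Gaussian intersymbol interference channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~61, 2015, arXiv:1403.3786.

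\bibitem{Szego}
U.~Grenander and G.~Szeg\H{o}, \emph{Toeplitz Forms and Their Applications}. Berkeley: Univ. of California Press, 1958.

\bibitem{Berezin}
F.~A. Berezin, ``Covariant and contravariant symbols of operators,'' \emph{Math. USSR-Izv.}, vol.~6, pp.~1117--1151, 1972.

\bibitem{Lieb}
E.~H. Lieb, ``The classical limit of quantum spin systems,'' \emph{Commun. Math. Phys.}, vol.~31, pp.~327--340, 1973.

\end{thebibliography}
\end{document}
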